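\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\D{\mathbb D}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\Z{\mathbb Z}
\def\H{\mathcal H}
\def\pa{\partial}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Steklov zeta function and products of eigenvalues]
{The inequality for the Steklov zeta function of a planar domain
derived from an estimate for products of eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\zeta_\Omega$ be the Steklov zeta function of a smooth bounded simply
connected planar domain $\Omega$ of perimeter $2\pi$, and let $\zeta_R$ be the
Riemann zeta function. Using a nonlocal flow, Jollivet and Sharafutdinov [2020]
proved that $\zeta_\Omega(s)-2\zeta_R(s)\ge0$ for all real $s$, and that only
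the disk gives equality at a point $s\neq0$. We present a short proof of this
theorem. A comparison of two finite determinants shows that the product of the
first $2n$ positive Steklov eigenvalues lies between $e^{-C/n}(n!)^2$ and
$(n!)^2$. One summation by parts then expresses $\zeta_\Omega(s)-2\zeta_R(s)$
as a sum of non-negative terms, for all real $s$ at once.
\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded simply connected domain $\Omega\subset\R^2$ with
$C^\infty$-smooth boundary. Its {\it Dirichlet-to-Neumann operator} sends a
function on $\pa\Omega$ to the outward normal derivative of its harmonic
extension. The eigenvalues of this operator, listed with multiplicities,
$$
0=\lambda_0<\lambda_1\le\lambda_2\le\dots,
$$
form the {\it Steklov spectrum} of $\Omega$. We fix the scale by requiring
\begin{equation}
\mbox{Length}(\pa\Omega)=2\pi.
\label{1.1}
\end{equation}
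The positive eigenvalues of the unit disk are $\mu_k=\lfloor (k+1)/2\rfloor$,
$k\ge1$. By Edward's theorem \cite[Theorem 1]{E}, every domain satisfying
\eqref{1.1} has
\begin{equation}
\lambda_k=\mu_k+O(k^{-\infty})\quad\mbox{as}\quad k\to\infty.
\label{1.2}
\end{equation}
The {\it zeta function} is defined for $\Re s>1$ by
$\zeta_\Omega(s)=\sum_{k\ge1}\lambda_k^{-s}$. For the unit disk it equals
$2\zeta_R(s)$, where $\zeta_R$ is the Riemann zeta function. In view of
\eqref{1.2}, the series
\begin{equation}
\zeta_\Omega(s)-2\zeta_R(s)=\sum_{k=1}^\infty\big(\lambda_k^{-s}-\mu_k^{-s}\big)
\label{1.3}
\end{equation}
converges locally uniformly on $\C$. It continues the left-hand side to an
entire function, and the difference is always understood in this sense, in
particular at $s=1$.

Our purpose is to give a simple proof of the main theorem of \cite{JS4}.

\begin{theorem}[Jollivet and Sharafutdinov] \label{Th1.1}
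Let $\Omega$ be a smooth bounded simply connected planar domain of perimeter
$2\pi$. Then $\zeta_\Omega(s)-2\zeta_R(s)\ge0$ for all $s\in\R$. If the
difference vanishes at some real $s\neq0$, then $\Omega$ is a disk of radius~$1$.
\end{theorem}

For $|s|\ge1$, the inequality was first obtained in \cite{JS2} by a convexity
argument that breaks down near $s=0$; see \cite[Section 7]{JS4} and \cite{J}.
Related inequalities for multiply connected surfaces and $s\le-1$ are proved
in \cite{JW}. The only earlier proof for $0<|s|<1$ that we know is that of
\cite{JS4}. It establishes a first variation formula for $\zeta_\Omega$,
constructs a nonlocal flow along which $\zeta_\Omega(s)$ decreases, and uses the
compactness estimates of \cite{JS3} to show that the flow exists for all time
and converges to the disk. We will need none of these steps.

\bigskip

As in \cite{JS4}, we transfer the problem to the circle $\S=\{e^{i\theta}\}$
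bounding the closed unit disk $\D$. The space $L^2(\S)$ carries the product
$\la u,v\ra=\int_0^{2\pi}u\bar v\,d\theta$ and the norm $\|\cdot\|$, and
$\hat u_m$ denotes the coefficients in $u=\sum\hat u_me^{im\theta}$. Define
operators $D$, $\Lambda$ and $\H$ by
$$
De^{im\theta}=me^{im\theta},\quad \Lambda e^{im\theta}=|m|e^{im\theta},\quad
\H e^{im\theta}={\rm sgn}(m)e^{im\theta}\qquad({\rm sgn}(0)=0).
$$
For a positive function $a\in C^\infty(\S)$ such that
\begin{equation}
\int_0^{2\pi}\frac{d\theta}{a(\theta)}=2\pi,
\label{1.4}
\end{equation}
put $\Lambda_a=a^{1/2}\Lambda a^{1/2}$ and $D_a=a^{1/2}Da^{1/2}$. The operator
$\Lambda_a$ is self-adjoint, with smooth eigenfunctions and a discrete spectrum
$0=\lambda_0<\lambda_1\le\dots$. The asymptotics \eqref{1.2} holds here too
(\cite{E}; see also \cite{GPPS}, which covers every smooth metric on $\D$).
Hence the zeta function $\zeta_a$ is defined as above and satisfies
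\eqref{1.3}.

If $\Phi:\D\to\overline\Omega$ is a Riemann map and $a=|\Phi'|^{-1}$ on $\S$,
then \eqref{1.1} becomes \eqref{1.4}, and $\zeta_\Omega=\zeta_a$ by conformal
invariance of the Dirichlet integral. The same applies to {\it multi-sheet}
domains, for which $\Phi$ is only a holomorphic immersion of $\D$.

A function $a$ is {\it conformally equivalent to} $\mathbf 1$ if
$a=|d\psi/d\theta|^{-1}$, where $e^{i\psi(\theta)}$ is the boundary value of a
conformal or anticonformal automorphism of $\D$. We prove Theorem \ref{Th1.1},
multi-sheet domains included, through its analytical form
\cite[Theorem 1.2]{JS4}.

\begin{theorem}[Jollivet and Sharafutdinov] \label{Th1.2}
Let $a\in C^\infty(\S)$ be positive and satisfy \eqref{1.4}. Then
$\zeta_a(s)-2\zeta_R(s)\ge0$ for all $s\in\R$. The difference vanishes at some
real $s\neq0$ if and only if $a$ is conformally equivalent to $\mathbf 1$.
\end{theorem}

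The place of the flow is taken by the following estimate.

\begin{theorem} \label{Th1.3}
Let $a\in C^\infty(\S)$ be positive and satisfy \eqref{1.4}. There is a constant
$C\ge0$, depending on $a$, such that the eigenvalues of $\Lambda_a$ satisfy
\begin{equation}
e^{-C/n}\,(n!)^2\le\lambda_1\lambda_2\cdots\lambda_{2n}\le(n!)^2
\qquad(n=1,2,\dots).
\label{1.5}
\end{equation}
\end{theorem}

{\bf Remark.} For $n=1$, the upper bound is due to Hersch, Payne and Schiffer
\cite{HPS}. We use their idea of combining trigonometric trial functions in the
arc length with harmonic conjugation. Shi and Yu \cite{SY} developed this idea
with matrix inequalities and obtained a weaker estimate involving the product
$\lambda_1\cdots\lambda_{2n}$. We have not found the upper bound for $n\ge2$ in
the literature; our use of determinants is modeled on Weyl's product inequality
for eigenvalues and singular values \cite{Wey}. The limit of \eqref{1.5} as
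$n\to\infty$ is the identity $\zeta_a'(0)=2\zeta_R'(0)$ of Edward and Wu
\cite{EW}, which is thus reproved rather than assumed. The passage from
\eqref{1.5} to powers of eigenvalues is the classical proof of the
Hardy--Littlewood--P\'olya--Karamata majorization inequality. Majorization was
applied to Steklov eigenvalues earlier in \cite{GLS,SY}.

\bigskip

Section 2 contains two elementary lemmas. Theorems \ref{Th1.2} and \ref{Th1.1}
are deduced from Theorem \ref{Th1.3} in Section 3, and Theorem \ref{Th1.3} is
proved in Section 4. Apart from the standard facts recalled above, the only
spectral tool is the min-max principle.

\section{Two properties of the operator $\Lambda_a$}

From now on, $a$ is a fixed positive smooth function satisfying \eqref{1.4}.
Following \cite{JS2}, set
\begin{equation}
\psi(\theta)=\int_0^\theta\frac{dt}{a(t)},\qquad
\phi_p=(2\pi a)^{-1/2}e^{ip\psi}\quad(p\in\Z).
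\label{2.1}
\end{equation}
By \eqref{1.4}, the map $e^{i\theta}\mapsto e^{i\psi(\theta)}$ is an orientation
preserving diffeomorphism of $\S$. Taking $\psi$ as a new variable, we see that
$\{\phi_p\}_{p\in\Z}$ is an orthonormal basis of $L^2(\S)$ and that
$D_a\phi_p=p\phi_p$.

The kernel of $\Lambda_a$ is spanned by $\phi_0$. Let $A$ be the restriction of
$\Lambda_a$ to the orthogonal complement $\phi_0^\perp$. Its eigenvalues are
$\lambda_1,\lambda_2,\dots$, so $A^{-1}$ is a positive compact operator on
$\phi_0^\perp$.

\subsection{Harmonic conjugation}
The diagonal case $p=q$ of the next identity is implicit in
\cite[Section 5.2]{JS4}. We need the off-diagonal entries as well.

\begin{lemma} \label{L2.1}
For all nonzero integers $p$ and $q$,
\begin{equation}
\la A\phi_p,\phi_q\ra=pq\,\la A^{-1}\phi_p,\phi_q\ra.
\label{2.2}
\end{equation}
\end{lemma}

\begin{proof}
Put $v=a^{-1/2}\H(a^{1/2}\phi_p)$. Since $\Lambda\H=D$ and $D\H=\Lambda$,
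$$
\Lambda_av=D_a\phi_p=p\phi_p,\qquad D_av=A\phi_p.
$$
The first equality shows that $v-pA^{-1}\phi_p$ is a multiple of $\phi_0$.
The second then gives
$\la A\phi_p,\phi_q\ra=\la v,D_a\phi_q\ra=q\la v,\phi_q\ra
=pq\la A^{-1}\phi_p,\phi_q\ra$.
\end{proof}

\subsection{Comparison with $D_a$}
It is well known that $\Lambda_a^2-D_a^2$ is a smoothing operator. Its
boundedness is enough for us.

\begin{lemma} \label{L2.2}
There is a constant $C\ge0$ such that
$\|\Lambda_au\|^2\le\|D_au\|^2+C\|u\|^2$ for all $u\in C^\infty(\S)$.
\end{lemma}

\begin{proof}
We have $\Lambda_a^2-D_a^2=a^{1/2}(\Lambda a\Lambda-DaD)a^{1/2}$. In the
trigonometric basis, the operator in parentheses has the entries
$(|pq|-pq)\,\hat a_{p-q}$, and $0\le|pq|-pq\le\frac12(p-q)^2$. By Young's
convolution inequality, its norm does not exceed $\frac12\sum_mm^2|\hat a_m|$,
which is finite. We can take $C$ to be this number times $\max a$.
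\end{proof}

\section{Proof of Theorems \ref{Th1.2} and \ref{Th1.1}}

In this section we take Theorem \ref{Th1.3} for granted.

\subsection{The inequality}
Put
$$
x_k=\ln\frac{\mu_k}{\lambda_k},\qquad
d_n=x_1+\dots+x_{2n}=\ln\frac{(n!)^2}{\lambda_1\cdots\lambda_{2n}},\qquad d_0=0.
$$
By \eqref{1.2}, $x_k=O(k^{-\infty})$. By \eqref{1.5}, $d_n\ge0$ and $d_n\to0$.
Therefore
$$
d_n=-\sum_{k>2n}x_k=O(n^{-\infty}).
$$
Since $\mu_{2n-1}=\mu_{2n}=n$, summation by parts gives, for every $s$,
$$
\sum_{k=1}^\infty\mu_k^{-s}x_k=\sum_{n=1}^\infty n^{-s}(d_n-d_{n-1})
=\sum_{n=1}^\infty\big(n^{-s}-(n+1)^{-s}\big)d_n.
$$
The $k$th term of \eqref{1.3} equals $\mu_k^{-s}(e^{sx_k}-1)$. Hence
\begin{equation}
\zeta_a(s)-2\zeta_R(s)=\sum_{k=1}^\infty\mu_k^{-s}\big(e^{sx_k}-1-sx_k\big)
+\sum_{n=1}^\infty s\big(n^{-s}-(n+1)^{-s}\big)d_n.
\label{3.1}
\end{equation}
For real $s$ of either sign, every term of both series is non-negative. This
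proves the inequality in Theorems \ref{Th1.2} and \ref{Th1.1}.

\subsection{The case of equality}
Suppose that \eqref{3.1} vanishes at a real $s\neq0$. Then
$e^{sx_1}=1+sx_1$, so that $x_1=0$ and $\lambda_1=1$. What remains is the
equality case of Weinstock's inequality \cite{We}, which we prove for
completeness (compare \cite[Lemma 2.5]{JS2}).

Since $\|A^{-1}\|=1$, Lemma \ref{L2.1} yields
$\la A\phi_1,\phi_1\ra=\la A^{-1}\phi_1,\phi_1\ra\le1=\la D_a\phi_1,\phi_1\ra$.
In terms of $w=e^{i\psi}$, this reads
$$
0\ge\la(\Lambda_a-D_a)\phi_1,\phi_1\ra=\frac1{2\pi}\la(\Lambda-D)w,w\ra
=2\sum_{m<0}|m|\,|\hat w_m|^2.
$$
Thus $w$ is the boundary value of a function $\Psi$ that is smooth on $\D$ and
holomorphic inside. It maps $\S$ diffeomorphically onto itself, so $\Psi$ is a
conformal automorphism of $\D$ by the argument principle. As
$a=(d\psi/d\theta)^{-1}$, the function $a$ is conformally equivalent to
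$\mathbf 1$.

Conversely, let $a$ be conformally equivalent to $\mathbf 1$ by means of an
automorphism $\Psi$. After a rotation and, if necessary, complex conjugation,
$\Psi$ is conformal and equals $e^{i\psi}$ on $\S$, with $\psi$ as in
\eqref{2.1}. Then $e^{ip\psi}$ extends holomorphically to the disk for $p\ge0$
and antiholomorphically for $p<0$. It follows that
$\Lambda_a\phi_p={\rm sgn}(p)D_a\phi_p=|p|\phi_p$ for all $p$, and
$\zeta_a=2\zeta_R$. Theorem \ref{Th1.2} is proved.

Finally, suppose that equality holds in Theorem \ref{Th1.1} at a real $s\neq0$.
Take $a=|\Phi'|^{-1}$ and let $\Psi$ be the conformal automorphism found above.
The holomorphic function $\Phi'/\Psi'$ has no zeros in $\D$ and has modulus $1$
on $\S$, so it is a constant $c$ with $|c|=1$. Hence $\Phi=c\Psi+{\rm const}$,
and $\Omega$ is a disk of radius $1$. \hfill$\Box$

\section{Proof of Theorem \ref{Th1.3}}

\subsection{The upper bound}
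Let $V_n$ be the $2n$-dimensional space spanned by the functions $\phi_p$ with
$0<|p|\le n$. For $1\le k\le2n$, define
$$
\sigma_{k,n}=\min_E\max_{u}\,\la Au,u\ra,\qquad
\rho_{k,n}=\min_E\max_{u}\,\frac1{\la A^{-1}u,u\ra},
$$
where $E$ runs over the $k$-dimensional subspaces of $V_n$ and $u$ over the unit
vectors of $E$. By the min-max principle, the numbers $\sigma_{k,n}$ and
$1/\rho_{k,n}$ are the eigenvalues of the $2n\times2n$ matrices
$$
\big(\la A\phi_p,\phi_q\ra\big)_{0<|p|,|q|\le n}\quad\mbox{and}\quad
\big(\la A^{-1}\phi_p,\phi_q\ra\big)_{0<|p|,|q|\le n},
$$
respectively. According to \eqref{2.2}, the first matrix is obtained from the
second by multiplying on both sides by ${\rm diag}(\pm1,\dots,\pm n)$. Taking
determinants, we get
\begin{equation}
\prod_{k=1}^{2n}\rho_{k,n}\,\prod_{k=1}^{2n}\sigma_{k,n}=(n!)^4.
\label{4.1}
\end{equation}

If $E$ is allowed to run over all $k$-dimensional subspaces of $\phi_0^\perp$,
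the second min-max formula gives $\lambda_k$. Hence $\lambda_k\le\rho_{k,n}$.
Moreover, $\rho_{k,n}\le\sigma_{k,n}$, because
$1\le\la Au,u\ra\la A^{-1}u,u\ra$ for a unit vector $u$ by the Cauchy--Schwarz
inequality. Together with \eqref{4.1}, these inequalities imply
\begin{equation}
\prod_{k=1}^{2n}\lambda_k\le\prod_{k=1}^{2n}\rho_{k,n}\le(n!)^2
\le\prod_{k=1}^{2n}\sigma_{k,n}.
\label{4.2}
\end{equation}
This contains the upper bound in \eqref{1.5}.

\subsection{The lower bound}
Fix $n$ and let $N>n$. For $p\le N$ and a unit vector $u\in V_p$, we have
$\|D_au\|\le p$, and Lemma \ref{L2.2} gives
$\la Au,u\ra\le\|Au\|\le(p^2+C)^{1/2}$. Choosing $E=V_p$ in the definition of
$\sigma_{2p,N}$, we obtain
$$
\sigma_{2p-1,N}\,\sigma_{2p,N}\le\sigma_{2p,N}^2\le p^2+C.
$$
Write the last inequality of \eqref{4.2} with $N$ in place of $n$, and apply
this bound for $n<p\le N$. The result is
\begin{equation}
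\prod_{k=1}^{2n}\sigma_{k,N}\ge(n!)^2\prod_{p=n+1}^N\frac{p^2}{p^2+C}
\ge(n!)^2\exp\Big(-\sum_{p>n}\frac C{p^2}\Big)\ge e^{-C/n}(n!)^2.
\label{4.3}
\end{equation}

It remains to recall why the Rayleigh--Ritz values converge:
$\sigma_{k,N}\to\lambda_k$ as $N\to\infty$, for each fixed $k$. Let $P_N$ be the
orthogonal projection onto $V_N$. If $u\in\phi_0^\perp$ is smooth, then
$a^{1/2}P_Nu$ is a partial sum of the Fourier series of $a^{1/2}u$ in the
variable $\psi$, so $P_Nu\to u$ in $C^\infty(\S)$. The convergence is uniform on
the unit sphere of the span $F$ of the first $k$ eigenfunctions of $A$. For
large $N$, the space $E=P_NF$ therefore has dimension $k$ and gives
$\sigma_{k,N}\le\lambda_k+o(1)$. We already know that
$\sigma_{k,N}\ge\lambda_k$.

Letting $N\to\infty$ in \eqref{4.3} proves the lower bound in \eqref{1.5}.
\hfill$\Box$

\section{Concluding remarks}

The series in \eqref{3.1} converge locally uniformly on $\C$, and each of their
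terms is $O(s^2)$ as $s\to0$. Thus $\zeta_a'(0)=2\zeta_R'(0)$ and
$$
(\zeta_a-2\zeta_R)''(0)=\sum_{k=1}^\infty x_k^2
+2\sum_{n=1}^\infty d_n\ln\Big(1+\frac1n\Big).
$$
By Section 3.2, the right-hand side is positive unless $a$ is conformally
equivalent to $\mathbf 1$. This is the main theorem of Jollivet \cite{J}, whose
proof also used the flow.

\bigskip

The upper bound in \eqref{1.5} also controls finite sums. Since
$$
\frac1{\lambda_{2p-1}\lambda_{2p}}=\frac{e^{d_p-d_{p-1}}}{p^2}
\ge\frac{1+d_p-d_{p-1}}{p^2}
$$
and all $d_p$ are non-negative, summation by parts gives
$$
\frac1{\lambda_1\lambda_2}+\frac1{\lambda_3\lambda_4}+\dots
+\frac1{\lambda_{2n-1}\lambda_{2n}}\ge1+\frac1{2^2}+\dots+\frac1{n^2}.
$$
This implies the inequality that is quoted in \cite[Section 1]{SY} as a question
of Hersch, Payne and Schiffer.

\end{document}
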